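\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\A}{\mathbf A}
\renewcommand{\P}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\m}{\boldsymbol{\mu}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\R}{\mathbf R}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\sHom}{\ms H\!om}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\title[Artin--Tate families]{A short construction of Artin--Tate families of supersingular K3 surfaces}
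\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, valid in every positive characteristic, of Lieblich's theorem that an elliptic fibration on a supersingular K3 surface yields a non-isotrivial family of K3 surfaces over the affine line, parametrizing twisted sheaves. The family is described locally by ideal sheaves of points, and it moves because its Kodaira--Spencer class is the Hodge class of a fiber. We also show that distinct fibrations, which always give distinct moduli stacks, can give isomorphic deformations of the surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note reproves the main theorem of \cite{L15}, which turns a line of flat cohomology classes on a supersingular K3 surface into a family of K3 surfaces. We work over an algebraically closed field $k$ of any characteristic $p>0$, and $\pi:X\to\Spec k$ is a K3 surface of Picard number $22$. The line comes from the following result.

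\begin{thm}[Artin]\label{thmA}
The fppf sheaf $\ms C=\R^2\pi_*\m_p$ is a smooth affine $k$-group scheme with identity component $\ms C^\circ\cong\Ga$.
\end{thm}

The main theorem is Theorem 1.2 of \cite{L15}. We state it with the addition of the Kodaira--Spencer class, using a nonzero $2$-form to identify the tangent sheaf $\ms T_X$ with $\Omega^1_X$.

\begin{thm}[Lieblich]\label{thmB}
Let $\ms X\to X\times\A^1$ be a $\m_p$-gerbe whose class is an isomorphism $\A^1\to\ms C^\circ$ taking $0$ to $0$. Let $f:X\to\P^1$ be an elliptic fibration, with or without a section, and let $E$ be the class of a fiber.
\begin{enumerate}
\item The stack of coherent $\ms X$-twisted sheaves has a canonical open substack $\ms Y_f$ which is a $\Gm$-gerbe over a family $Y_f\to\A^1$ of K3 surfaces.
\item The family factors through a morphism $h:Y_f\to\P^1\times\A^1$ which is isomorphic to $f\times\mathrm{id}$ \'etale-locally on the target. So $h$ is an \'etale form of $f$ over each geometric point of $\A^1$. Over $0$ it is canonically isomorphic to $f$.
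\item The class $c_1(E)\in\H^1(X,\Omega^1_X)$ is nonzero, and the Kodaira--Spencer class of $Y_f$ at $0$ is a nonzero multiple of it. The family is not isotrivial: its geometric generic fiber is not defined over $k$.
\item Distinct elliptic structures give distinct families: if $f'$ has fiber class $E'\ne E$, then the substacks $\ms Y_f$ and $\ms Y_{f'}$ are disjoint. If moreover $c_1(E)$ and $c_1(E')$ are not proportional, then $Y_f$ and $Y_{f'}$ are not isomorphic as deformations of $X$, even to first order and after a change of parameter.
\end{enumerate}
\end{thm}

The proof has two steps. First, one inequality of Euler characteristics shows that the stable sheaves with $c_1=E$ and $\chi=-1$ are the ideal sheaves of points in fibers, over any base. Since $\ms X$ can be untwisted locally on $\P^1\times\A^1$, this constructs $Y_f$ together with its local trivializations, and smoothness and properness are then immediate. Second, comparing the trivializations over two affine charts of $\P^1$ to first order computes the Kodaira--Spencer class.

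Part (4) needs a comment. The statement in \cite{L15} does not define ``distinct'', but the argument in its Section 7 is meant to separate $Y_f$ from $Y_{f'}$ as abstract deformations of $X$ whenever $E\neq E'$. That stronger statement is false. Proposition \ref{P:kummer} gives infinitely many pencils with isomorphic families, and Proposition \ref{P:ten} contradicts Proposition 7.7 of \cite{L15} in its own setting of Artin invariant $10$. From that proposition, \cite{L15} infers that the construction gives infinitely many rational curves through each point of Artin invariant $10$ in the Ogus space. We recover a rational curve through each such point, but we neither prove nor disprove that there are infinitely many.

\subsection{Outline}
Section \ref{S:fibers} classifies the relevant untwisted sheaves. Section \ref{S:artin} proves Theorem \ref{thmA}, and Sections \ref{S:family} and \ref{S:KS} prove Theorem \ref{thmB}. The last two sections are not needed for these proofs. Section \ref{S:ogus} gives the application to the Ogus space, and Section \ref{S:same} contains the counterexamples.

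\subsection{History}
The link between these families and the Brauer group goes back to Artin \cite{Artin}. For fibrations with a section, deformations were built from the formal Brauer group by Fakhruddin \cite[Lemma 4]{Fakh} and Liedtke \cite[Section 3]{Liedtke}. Twisted sheaves were related to Ogg--Shafarevich theory by C\u ald\u araru \cite{Cald}.

The proof in \cite{L15} uses Chern characters, stability and Langton's theorem for twisted sheaves, Bridgeland's results \cite{Bridgeland}, the Artin--Tate isomorphism, and a classification result for extremal elliptic surfaces. Bragg and Lieblich \cite{BL} reworked and greatly extended it, for odd $p$, within a theory of moduli of twisted sheaves and crystalline periods. Theirs is the treatment used in recent applications such as \cite{Zou}. Our proof uses none of these tools. Its deepest input is the absence of vector fields on K3 surfaces \cite{RS}.

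Several of our ingredients have close precedents. Untwisting by an invertible sheaf of multidegree zero is an idea from Section 5 of \cite{L15}, and the line $\H^1(\P^1,\ms O(-2))$ of first-order twists, with its map to the deformation space, is studied in Proposition 7.9 there. Proposition \ref{P:ideals} is a known description of $X$ (compare \cite{Bridgeland}), which we prove by the Abel map argument of Altman and Kleiman \cite{AK}. Our formula for the Kodaira--Spencer class is the analogue of the description of complex Tate--Shafarevich families as degenerate twistor lines \cite{Markman,AR}. Finally, Bragg and Olsson \cite{BO1,BO2} prove representability of flat cohomology in great generality. The sequence \eqref{E:ext} is a case of \cite[Theorem 1.3]{BO2}, for which we give a direct argument.

\subsection{Conventions}
We write $B=\P^1$ and $T=\A^1$. A family of K3 surfaces is a smooth proper morphism of algebraic spaces whose geometric fibers are K3 surfaces; ours turn out to be projective (Proposition \ref{P:pic}). We use the following standard facts.
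\begin{itemize}
\item A K3 surface has no nonzero global vector fields or $1$-forms \cite{RS}. Its Picard scheme is \'etale and torsion-free \cite{Huy}.
\item Since $X$ has Picard number $22$, its formal Brauer group $\widehat{\Br}(X)$ is the formal additive group \cite{Artin,AM}.
\item An elliptic fibration $f$, whose generic fiber is smooth by definition, has no multiple fibers on a K3 surface. So every fiber has a component of multiplicity one, by the Kodaira--N\'eron classification, and hence a point at which $f$ is smooth. Moreover $|E|=B$, $f_*\ms O_X=\ms O_B$, $\R^1f_*\ms O_X\cong\ms O(-2)$ and $\omega_{X/B}\cong f^*\ms O(2)$; see \cite{BM,Huy}.
\end{itemize}

\section{Sheaves on the fibers of an elliptic K3 surface}\label{S:fibers}

Let $D$ be a geometric fiber of $f$.

\begin{lem}\label{L:chi}
Every nonzero proper ideal $I\subset\ms O_D$ has $\chi(I)<0$.
\end{lem}
\begin{proof}
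The ideal in $\ms O_X$ of the subscheme $Z=V(I)$ is $\ms O(-\Gamma)\cdot I_W$, where $0\le\Gamma<D$ is a divisor and $W$ is finite. As $\chi(\ms O_D)=0$, Riemann--Roch gives
$$-\chi(I)=\chi(\ms O_Z)=-\Gamma^2/2+\operatorname{length}W.$$
If $\Gamma\ne0$, then $\Gamma^2<0$ by Zariski's lemma, because $D$ is not multiple. If $\Gamma=0$, then $W$ is nonempty.
\end{proof}

\begin{defn}
A coherent sheaf $F$ on $D$ is \emph{stable} if its first Chern class on $X$ is $E$, if $\chi(F)=-1$, and if $\chi(F')<0$ for every nonzero subsheaf $F'$.
\end{defn}

This is Gieseker stability for any polarization $H$ of $X$. Indeed, it forces purity, a proper subsheaf of degree $d=H\cdot E$ has $\chi<-1$ automatically, and for a subsheaf of degree $0<d'<d$ the inequality $\chi(F')/d'<-1/d$ just says that the integer $\chi(F')$ is negative. In particular, stability is open in flat families \cite[Proposition 2.3.1]{HL}.

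For a $B$-scheme $S$, let $g:D_S=X\times_BS\to S$ be the projection. For a section $x$ of $g$, let $I_x\subset\ms O_{D_S}$ be its ideal.

\begin{prop}\label{P:ideals}
The functor $(x,M)\mapsto I_x\otimes g^*M$ is an equivalence from the groupoid of pairs consisting of a section of $g$ and an invertible sheaf on $S$ to the groupoid of $S$-flat finitely presented sheaves on $D_S$ with stable geometric fibers.
\end{prop}
\begin{proof}
The sheaf $I_x$ is flat, and its fibers are stable by Lemma \ref{L:chi}. We construct the inverse functor.

Let $F$ be flat with stable fibers $F_s$. A nonzero section of $F_s$ would generate a subsheaf $\ms O_D/I$, which has $\chi\ge0$ by Lemma \ref{L:chi}. Hence $h^0(F_s)=0$ and $h^1(F_s)=1$, so $\R^1g_*F$ is invertible and commutes with base change. The relative dualizing sheaf is pulled back from $S$, so by duality $g_*\sHom(F,\ms O_{D_S})$ is also invertible and commutes with base change. Call its inverse $M$. The evaluation map
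$$u:F\otimes g^*M^{-1}\to\ms O_{D_S}$$
is nonzero on each fiber.

Suppose $\ker u_s\ne0$. Then $\chi(\operatorname{im}u_s)=-1-\chi(\ker u_s)\ge0$, so $u_s$ is surjective by Lemma \ref{L:chi}. Comparing first Chern classes shows that $\ker u_s$ has finite length, contradicting stability. So each $u_s$ is injective, and its cokernel has length one. By the fiberwise criterion for flatness, $u$ is injective with flat cokernel. Its image is therefore the ideal of a section $x$.

The pair $(x,M)$ is functorial in $F$. If we start from $F=I_x\otimes g^*M$ we recover $(x,M)$, since the inclusion of $I_x$ generates $g_*\sHom(I_x,\ms O_{D_S})$.
\end{proof}

Call an invertible sheaf $N$ on $D_S$ \emph{numerically trivial} if it has degree zero on every component of every geometric fiber. Tensoring with $N$ changes no Euler characteristics on the fibers, so it preserves stability. By Proposition \ref{P:ideals} and Yoneda's lemma there is an $S$-automorphism $\tau_N$ of $D_S$ with
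$$N\otimes I_x\cong I_{\tau_N(x)}$$
up to invertible sheaves from the base. It is multiplicative in $N$ and compatible with base change. Over the locus of smooth fibers it is translation by $N^{-1}$.

\begin{lem}\label{L:K3}
Over an algebraically closed extension of $k$, let $Z\to B$ be an \'etale form of $f$ whose transition maps are translations on the smooth fibers. Then $Z$ is a K3 surface.
\end{lem}
\begin{proof}
It is a smooth proper algebraic space of dimension two, hence a projective surface. Translations act trivially on $f_*\omega_{X/B}$, so $\omega_{Z/B}$ is again the pullback of $\ms O(2)$. Thus $\omega_Z$ is trivial. By duality the direct images of $\ms O_Z$ are $\ms O$ and $\ms O(-2)$, so $\H^1(Z,\ms O_Z)=0$.
\end{proof}

\section{Artin's theorem}\label{S:artin}

We have $\pi_*\m_p=\m_p$ and $\R^1\pi_*\m_p=\Pic_X[p]=0$. Since $\pi$ has a section, the Leray spectral sequence gives, for every $k$-scheme $S$,
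\begin{equation}\label{E:leray}
\H^2(X\times S,\m_p)\cong\H^2(S,\m_p)\oplus\ms C(S).
\end{equation}
By the Kummer sequence, the first summand vanishes if $S=T$, or if $S$ is local Artinian with residue field $k$.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $R$ be a $k$-algebra. Let $X'$ be the Frobenius twist of $X$, and let $w:X'_R\to X_R$ be the base change of the Frobenius of $R$. We use the Cartier sequence of \'etale sheaves
$$1\to\ms O^\times_{X'_R}\to\ms O^\times_{X_R}\xrightarrow{d\log}Z^1_{X_R/R}\xrightarrow{w^*-C}\Omega^1_{X'_R/R}\to0,$$
where $Z^1$ denotes closed forms and $C$ is the Cartier operator. It is exact for any smooth morphism in characteristic $p$ \cite[Chapter 0, 2.1]{Illusie}. Let $\nu$ be the image of $d\log$. As there are no global $1$-forms, $\H^0(X_R,\nu)=0$ and
$$K(R):=\H^1(X_R,\nu)=\ker\bigl(\H^1(X,Z^1)\otimes R\to\H^1(X',\Omega^1)\otimes R\bigr).$$
So $K$ is the kernel of a homomorphism of vector groups, and is an affine group scheme of finite type.

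Let $\mathfrak a=\{a\in R:a^p=0\}$. By d\'evissage to quasi-coherent sheaves, the cohomology of $1+\mathfrak a\ms O$ is computed by the \v Cech complex of an affine cover of $X$. That complex is the union of the analogous complexes for the finite-dimensional non-unital subalgebras $\mathfrak n\subset\mathfrak a$. Hence $\H^3(1+\mathfrak a\ms O)=0$ and
$$\H^2(1+\mathfrak a\ms O)=\varinjlim\widehat{\Br}(X)(k\oplus\mathfrak n)\cong\mathfrak a=\boldsymbol\alpha_p(R).$$

The flat cohomology of $\m_p$ is the \'etale hypercohomology of the $p$th power map $\ms O^\times_{X_R}\to\ms O^\times_{X_R}$. This gives natural maps
$$0\to\boldsymbol\alpha_p(R)\to\H^2(X_R,\m_p)\to K(R)\to0.$$
If the Frobenius of $R$ is surjective, then $w$ is the closed immersion defined by $\mathfrak a$. The $p$th power map then has kernel $1+\mathfrak a\ms O$ and cokernel $\nu$, so the sequence is exact. All three functors commute with filtered colimits. By repeatedly adjoining $p$th roots, any $R$ maps to a filtered colimit of finite faithfully flat $R$-algebras on which Frobenius is surjective. So sheafification gives an exact sequence
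\begin{equation}\label{E:ext}
0\to\boldsymbol\alpha_p\to\ms C\to K\to0,
\end{equation}
and $\ms C$ is an affine scheme of finite type, being an $\boldsymbol\alpha_p$-torsor over $K$.

Since $\Pic_X$ is \'etale, \eqref{E:leray} and the Kummer sequence identify the completion of $\ms C$ at $0$:
\begin{equation}\label{E:completion}
\widehat{\ms C}=\widehat{\Br}(X)[p]=\widehat{\Br}(X).
\end{equation}
Thus $\ms C$ is smooth of dimension one. Its identity component is affine and killed by $p$, so it is $\Ga$.
\end{proof}

\section{Construction of the family}\label{S:family}

Fix $\ms X$ as in Theorem \ref{thmB}. A twisted sheaf is a sheaf on the gerbe on which $\m_p$ acts by the standard character. If $L$ is an invertible twisted sheaf, then $L^p$ is an ordinary invertible sheaf. For $S\to B\times T$, call an invertible twisted sheaf $L$ on $D_S$ \emph{balanced} if $L^p$ is numerically trivial. Any two balanced sheaves differ by a numerically trivial one.

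The gerbe $\ms X_0$ is trivial, so it carries an invertible twisted sheaf $L_0$ with $L_0^p\cong\ms O_X$. This sheaf is unique up to isomorphism, as $\Pic(X)$ is torsion-free.

\begin{lem}\label{L:balanced}
Balanced sheaves exist \'etale-locally on $B\times T$.
\end{lem}
\begin{proof}
Consider first any $\m_p$-gerbe on a flat projective family of curves over a $k$-variety. The stack of invertible twisted sheaves on the fibers is algebraic and locally of finite presentation (\cite[Proposition 2.3.1.1]{L07}, \cite[Appendix C]{AOV}). It is smooth over the base, since obstructions lie in $\H^2(\ms O)=0$. Each closed fiber carries such a sheaf by Tsen's theorem \cite[Corollaire 1.2]{Groth}, and by smoothness every such sheaf extends over an \'etale neighborhood.

Apply this to $\Gamma\times T\to T$, where $\Gamma$ is a reduced irreducible component of a fiber of $f$. The degree of $L^p$ on $\Gamma\times\{t\}$, taken modulo $p$, does not depend on the invertible twisted sheaf $L$. It is locally constant in $t$ and vanishes at $0$. So it vanishes for all $t$.

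Now take a closed point $(b,t)$ and an invertible twisted sheaf $L$ on $D_{(b,t)}$. We have just seen that the degrees of $L^p$ on the components are divisible by $p$. Ordinary invertible sheaves on $D_{(b,t)}$ realize every multidegree, as one sees by cutting a component transversally at a general point. So we may take $L$ balanced. Extend it over an \'etale neighborhood of $(b,t)$. The degrees of $L^p$ on the whole fibers and on the curves $\Gamma\times\{t'\}$ are locally constant, and $f$ has only finitely many reducible fibers. So the extension is balanced after shrinking the neighborhood.
\end{proof}

\begin{defn}
Let $\ms Y_f$ be the stack over $T$ of flat, finitely presented families of $\ms X$-twisted sheaves whose geometric fibers have the form $L\otimes I_x$, where $x$ is a point of a fiber $D$ of $f$ and $L$ is balanced on $D$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{thmB}(1) and (2)]
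Let $F$ be any flat, finitely presented family of twisted sheaves over a $T$-scheme $S$. \'Etale-locally on $X\times S$ we may view $F$ as an ordinary sheaf, up to tensoring with an invertible one, so its Fitting ideals are defined. If a fiber $F_s$ is pure of dimension one, it is locally the cokernel of a square matrix with nonzero determinant. By flatness these presentations lift to $F$ over a neighborhood of $s$. There the zeroth Fitting ideal annihilates $F$ and defines a relative Cartier divisor.

Because $\Pic_X$ is \'etale, the locus where this divisor has class $E$ is open, and on that locus the divisor is $D_S$ for a unique map $S\to|E|=B$. We have thus defined an open substack $\ms S$ of the stack of twisted sheaves, with a morphism $\ms S\to B\times T$, such that each family in $\ms S$ lives on the corresponding $D_S$. Conversely, a family $L\otimes I_x$ on $D_S$ lies in $\ms S$ and gives back the same map $S\to B$, since its Fitting divisor agrees with $D_S$ away from $x$.

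Choose an \'etale cover $\{U_i\to B\times T\}$ and balanced sheaves $L_i$ on $D_{U_i}$. By Proposition \ref{P:ideals}, and since numerically trivial sheaves preserve stability, a point $F$ of $\ms S$ over $U_i$ lies in $\ms Y_f$ exactly when $F\otimes L_i^{-1}$ is stable. So $\ms Y_f$ is open. The same proposition gives
$$\ms Y_f\times_{B\times T}U_i\cong D_{U_i}\times\mathrm B\Gm.$$
Hence $\ms Y_f$ is a $\Gm$-gerbe over its sheaf of isomorphism classes $Y_f$, and $h:Y_f\to B\times T$ is the algebraic space obtained by gluing the $D_{U_i}$ along the automorphisms $\tau_{L_i\otimes L_j^{-1}}$.

Thus $h$ is \'etale-locally $f\times\mathrm{id}$. In particular $Y_f$ is smooth and proper over $T$, and its geometric fibers are K3 surfaces by Lemma \ref{L:K3}. Over $0$, the sheaf $L_0$ is balanced on all of $X$, and it identifies $h$ with $f$.
\end{proof}

\section{The Kodaira--Spencer class}\label{S:KS}

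\begin{lem}\label{L:c1}
Pullback of forms and the differential of $f$ give an exact sequence
\begin{equation}\label{E:vertical}
0\to\Omega^1_B\to f_*\Omega^1_X\cong f_*\ms T_X\to\ms T_B.
\end{equation}
The map $f^*:\H^1(B,\Omega^1_B)\to\H^1(X,\Omega^1_X)$ is injective; that is, $c_1(E)\ne0$.
\end{lem}
\begin{proof}
Where $f$ is smooth, the $2$-form identifies the vertical tangent sheaf with the subbundle $f^*\Omega^1_B\subset\Omega^1_X$. The generic fiber is smooth and proper, so a vertical vector field on $f^{-1}(U)$ corresponds to the pullback of a rational form on $U$. That form is regular, because every fiber contains a smooth point of $f$. This proves exactness.

Let $\ms K\subset\ms T_B$ be the image of the last map. Since $\H^1(B,f_*\Omega^1_X)$ injects into $\H^1(X,\Omega^1_X)$, it suffices to show that $\H^0(B,\ms K)=0$.

Let $j:J\to B$ be the minimal regular model of the Jacobian of the generic fiber. The fibration $f$ has sections \'etale-locally, through its smooth points, and minimal regular models are unique and commute with \'etale base change. So $j$ is an \'etale form of $f$ whose transition maps are translations, and $J$ is a K3 surface by Lemma \ref{L:K3}. The subsheaf $\ms K\subset\ms T_B$ can be computed \'etale-locally, so it is the same for $j$ as for $f$. But for $j$ the sequence
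$$0\to\Omega^1_B\to j_*\Omega^1_J\to\ms K\to0$$
is split by pullback along the zero section. Therefore $\H^0(B,\ms K)$ embeds in $\H^0(J,\Omega^1_J)=0$.
\end{proof}

\begin{prop}\label{P:KS}
The Kodaira--Spencer class of $Y_f$ at $0$ is a nonzero multiple of $c_1(E)$.
\end{prop}
\begin{proof}
A section $n$ of $\R^1f_*\ms O_X$ over an affine open $U\subset B$ is a first-order deformation $N$ of the trivial invertible sheaf on $D_U$. The automorphism $\tau_N$ is the identity modulo $\eps$, so it is given by a vertical vector field $\theta(n)$. By \eqref{E:vertical} we obtain an additive map
$$\theta:\R^1f_*\ms O_X\to\Omega^1_B.$$
It is $\ms O_B$-linear, because $\tau$ commutes with the base changes $\eps\mapsto a\eps$ for $a\in\ms O(U)$. It is nonzero, because on a smooth fiber it is the derivative of the translation action. Both sheaves are $\ms O(-2)$, so $\theta$ is an isomorphism.

Now restrict $\ms X$ to the first-order neighborhood $\Spec k[\eps]$ of $0\in T$, and cover $B$ by two affine opens $V_1,V_2$. Since $\H^2(D_{V_i},\ms O)=0$, the sheaf $L_0$ deforms to an invertible twisted sheaf $\Lambda_i$ on $D_{V_i}\otimes k[\eps]$, which is again balanced. The ratio $\Lambda_1\otimes\Lambda_2^{-1}$ is a section $n$ of $\R^1f_*\ms O_X$ over $V_1\cap V_2$.

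The class $[n]\in\H^1(B,\R^1f_*\ms O_X)$ is nonzero. Otherwise we could modify the $\Lambda_i$ and glue them to an invertible twisted sheaf on $X\otimes k[\eps]$. But $\ms X$ defines a nonzero tangent vector to $\ms C$, so its Brauer class over $k[\eps]$ is nonzero by \eqref{E:completion}.

Over $k[\eps]$, the space $Y_f$ is glued from the trivial deformations of $D_{V_1}$ and $D_{V_2}$ along $\tau_{\Lambda_1\otimes\Lambda_2^{-1}}$. Its Kodaira--Spencer class is therefore $\pm f^*\theta[n]$. The class $\theta[n]$ generates $\H^1(B,\Omega^1_B)=k\cdot c_1(\ms O(1))$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(3) and (4)]
The first sentence of (3) is Lemma \ref{L:c1} and Proposition \ref{P:KS}. A K3 surface has $\H^0(\ms T)=\H^2(\ms T)=0$, so the groups $\H^1(\ms T)$ of the fibers form a vector bundle on $T$. The Kodaira--Spencer class of $\partial/\partial t$ is a section of it which is nonzero at $0$, hence at the generic point $\eta$.

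Suppose the geometric generic fiber were the base change of a surface $Z$ over $k$. The scheme $\Isom((Y_f)_\eta,Z_\eta)$ would be nonempty, and it is unramified over $k(t)$ because there are no vector fields. So the two surfaces would be isomorphic over a finite separable extension of $k(t)$. The derivation $\partial/\partial t$ extends to that field, so its Kodaira--Spencer class would vanish at $\eta$. This contradiction proves (3).

The sheaves in $\ms Y_f$ have Fitting divisor of class $E$, and those in $\ms Y_{f'}$ have Fitting divisor of class $E'$, so the two stacks are disjoint. The rest of (4) follows from (3), since a change of parameter only rescales the Kodaira--Spencer class.
\end{proof}

For example, $c_1(E)$ and $c_1(E')$ are not proportional if $p\nmid E\cdot E'$, since $E^2=0$ and the cup product computes intersection numbers modulo $p$.

\section{Rational curves in the Ogus space}\label{S:ogus}

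Write $Y=Y_f$. The numerically trivial invertible sheaves on a geometric fiber form a connected group \cite[9.2]{BLR}, so each $\tau_N$ preserves every fiber component. Each component $\Gamma$ of a fiber of $f$ therefore extends to a $T$-flat divisor $\widetilde\Gamma\subset Y$, which is locally $\Gamma\times T$.

\begin{prop}\label{P:pic}
The family $Y\to T$ is projective, its geometric fibers are supersingular, and $\Pic(Y)\to\Pic(Y_{\bar\eta})$ is bijective.
\end{prop}
\begin{proof}
Since $Y$ is regular, the closure of a closed point of the generic fiber of $h$ is a Cartier divisor, and it has positive degree on the fibers of $h$. By Zariski's lemma, adding a rational combination of the $\widetilde\Gamma$ makes it positive on every $\Gamma\subset Y_0$. It is then positive on every component of every fiber of $h$, so it is $h$-ample.

For a geometric point $t$, the fibration $Y_t\to B$ has the same fibers and the same Jacobian as $f$. The Shioda--Tate formula gives $\rho(Y_t)=22$.

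The Galois group of $\eta$ acts on $\Pic(Y_{\bar\eta})$ through a finite quotient. It fixes the vertical classes and the fiber degree. It also fixes the Mordell--Weil group, because sections of $J$ are $(-2)$-curves and so are defined over $k$. The action is thus unipotent, hence trivial. By Tsen's theorem $\Pic(Y_{\bar\eta})=\Pic(Y_\eta)$. This equals $\Pic(Y)$, because $Y$ is regular and its fibers over $T$ are principal prime divisors.
\end{proof}

\begin{cor}\label{C:ogus}
If $X$ has Artin invariant $10$, then $\Pic(Y)\to\Pic(X)$ is bijective. So every marking of $X$ extends to $Y$, and gives a non-constant map from $\A^1$ to the moduli space of marked supersingular K3 surfaces of \cite{Ogus}.
\end{cor}
\begin{proof}
The map is an isometric embedding of a lattice of discriminant $-p^{2\sigma}$, with $\sigma\le10$ by \cite{Artin}, into one of the same rank and discriminant $-p^{20}$. So it is bijective. The resulting curve is non-constant by Theorem \ref{thmB}(3).
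\end{proof}

\section{Pencils with the same deformation}\label{S:same}

The class $c_1(E)$ depends only on $E$ modulo $p$, so the families $Y_f$ have only finitely many tangent directions at $X$. This agrees with \cite{BL}, where twistor lines are indexed by vectors in a finite group. We now show that the families themselves can coincide. The abelian scheme in the first example is of the kind introduced by Moret-Bailly \cite{MB}.

\begin{prop}\label{P:kummer}
Let $p$ be odd, let $C$ be a supersingular elliptic curve, and let $X$ be the Kummer surface of $A=C\times C$. There are infinitely many distinct elliptic pencils on $X$ whose families are isomorphic over $\A^1$, by isomorphisms that restrict to the identity of $X$ over $0$.
\end{prop}
\begin{proof}
Let $f:X\to B=C/\{\pm1\}$ be induced by the second projection. We first show that $Y_f$ is a family of Kummer surfaces.

For $U$ smooth over $B$, put $\widetilde U=U\times_BC$, with its involution $\iota$. Then $D_U$ is obtained from $C\times\widetilde U$ by blowing up the fixed locus of $(-1,\iota)$ and taking the quotient. Away from the branch points, an automorphism $\tau_N$ of $D_U$ is induced by $(x,u)\mapsto(x+s_N(u),u)$ for a rational map $s_N:\widetilde U\dashrightarrow C$ with $s_N\iota=-s_N$. Since $\widetilde U$ is smooth, $s_N$ is a morphism by Weil's extension theorem. It is additive in $N$. It vanishes over $C[2]$, because $\tau_N$ preserves each exceptional curve.

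Take $U_i$ and $L_i$ as in Section \ref{S:family}. Glue the $C\times\widetilde U_i$ by $x_j=x_i+s_{L_i\otimes L_j^{-1}}$. We get a smooth family $\ms A\to T$ with an involution, whose Kummer family is $Y_f$. The sheaf $L_0$ identifies $\ms A_0$ with $A$, compatibly with $(Y_f)_0=X$, and the origin of $A$ extends to a section fixed by the involution. The maps $px_i+s_{L_i^p}$ to $C$ agree on overlaps. Together with the projection to $C\times T$ they define a finite morphism $\phi:\ms A\to A\times T$ preserving origins. In particular $\ms A$ is projective over $T$.

A smooth projective family with a section over a connected base is an abelian scheme as soon as one fiber is an abelian variety \cite[Theorem 6.14]{MFK}. So $\ms A$ is an abelian scheme. By rigidity, the involution is $-1$, the map $\phi$ is an isogeny, and restriction $\End(\ms A)\to\End(A)$ is injective. Because of $\phi$, its image has finite index, say $n_0$.

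For $n\in n_0\mathbf Z$, the automorphism $\gamma_n(x,y)=(x,y+nx)$ of $A$ and its inverse therefore extend to $\ms A$. So the induced automorphism $\gamma_n$ of $X$ extends to an automorphism $\widetilde\gamma_n$ of $Y_f$ over $T$.

On the other hand, $\gamma_n$ preserves the $2$-form, so it acts trivially on $\operatorname{Lie}\ms C=\H^2(X,\ms O_X)$. The automorphisms of $\Ga$ are scalars, so $\gamma_n$ acts trivially on $\ms C^\circ$, and $\gamma_n^*\ms X\cong\ms X$ by \eqref{E:leray}. Transport of structure gives an isomorphism $Y_{f\gamma_n}\to Y_f$ over $T$ which is $\gamma_n$ over $0$. Its composite with $\widetilde\gamma_n^{-1}$ is the identity over $0$. The pencils $f\gamma_n$ are pairwise distinct, since their smooth fibers are the images of the curves $y+nx=\text{constant}$.
\end{proof}

In the language of \cite{L15}, a pencil is \emph{static} in a deformation over $R$ if it lifts to a pencil which is \'etale-locally on $\P^1_R$ isomorphic to the constant one. Proposition 7.7 of \cite{L15} asserts that, in Artin invariant $10$, a deformation over a normal Henselian local ring with two distinct static pencils is constant.

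\begin{prop}\label{P:ten}
Let $p$ be odd and let $X$ have Artin invariant $10$. For every elliptic fibration $f$ there is a discrete valuation ring $R$, finite over $k[[t]]$, such that $(Y_f)_R$ is a non-constant deformation of $X$ in which two distinct pencils are static.
\end{prop}
\begin{proof}
Every supersingular K3 surface in odd characteristic has an automorphism whose characteristic polynomial on the Picard group is an irreducible Salem polynomial of degree $22$ \cite[Theorem 1.3]{Yu}. Let $\gamma$ be such an automorphism of $Y_{\bar\eta}$, so that $\gamma^*E\ne E$. It is defined over a finite extension of $k((t))$; let $R$ be the ring of integers.

By Corollary \ref{C:ogus}, the surfaces $Y_{\bar\eta}$ and $X$ have the same Picard lattice. Their ample cones are Weyl chambers, and they meet because $Y$ is projective, so they are equal. Thus $\gamma^*$ carries a polarization of $Y_R$ to another one. An isomorphism between the generic fibers of smooth polarized families with non-ruled special fibers extends over $R$ if it respects the polarizations \cite[Theorem 2]{MM}. So $\gamma$ extends to $Y_R$.

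The pencil $h$ is static by Theorem \ref{thmB}(2), hence so is $h\gamma$, and their fiber classes differ. The deformation $Y_R$ is non-constant by Theorem \ref{thmB}(3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} A.~Abasheva and V.~Rogov. Shafarevich--Tate groups of holomorphic Lagrangian fibrations. arXiv:2112.10921.

\bibitem{AOV} D.~Abramovich, M.~Olsson, and A.~Vistoli. Twisted stable maps to tame Artin stacks. \emph{J. Algebraic Geom.} 20 (2011), 399--477.

\bibitem{AK} A.~Altman and S.~Kleiman. Compactifying the Picard scheme. \emph{Adv. Math.} 35 (1980), 50--112.

\bibitem{Artin} M.~Artin. Supersingular K3 surfaces. \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 7 (1974), 543--567.

\bibitem{AM} M.~Artin and B.~Mazur. Formal groups arising from algebraic varieties. \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 10 (1977), 87--131.

\bibitem{BM} E.~Bombieri and D.~Mumford. Enriques' classification of surfaces in char.~$p$, II. In \emph{Complex analysis and algebraic geometry}, 23--42. Iwanami Shoten, 1977.

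\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud. \emph{N\'eron models}. Springer, 1990.

\bibitem{BL} D.~Bragg and M.~Lieblich. Twistor spaces for supersingular K3 surfaces. arXiv:1804.07282.

\bibitem{BO1} D.~Bragg and M.~Olsson. Representability of cohomology of finite flat abelian group schemes. arXiv:2107.11492.

\bibitem{BO2} D.~Bragg and M.~Olsson. The structure of flat cohomology. arXiv:2612.38038.

\bibitem{Bridgeland} T.~Bridgeland. Fourier--Mukai transforms for elliptic surfaces. \emph{J. Reine Angew. Math.} 498 (1998), 115--133.

\bibitem{Cald} A.~C\u ald\u araru. Derived categories of twisted sheaves on elliptic threefolds. arXiv:math/0012083.

\bibitem{Fakh} N.~Fakhruddin. On the Chow groups of supersingular varieties. \emph{Canad. Math. Bull.} 45 (2002), 204--212.

\bibitem{Groth} A.~Grothendieck. Le groupe de Brauer III. In \emph{Dix expos\'es sur la cohomologie des sch\'emas}, 88--188. North-Holland, 1968.

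\bibitem{Huy} D.~Huybrechts. \emph{Lectures on K3 surfaces}. Cambridge University Press, 2016.

\bibitem{HL} D.~Huybrechts and M.~Lehn. \emph{The geometry of moduli spaces of sheaves}, 2nd ed. Cambridge University Press, 2010.

\bibitem{Illusie} L.~Illusie. Complexe de de Rham--Witt et cohomologie cristalline. \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 12 (1979), 501--661.

\bibitem{L07} M.~Lieblich. Moduli of twisted sheaves. \emph{Duke Math. J.} 138 (2007), 23--118.

\bibitem{L15} M.~Lieblich. Rational curves in the moduli of supersingular K3 surfaces. arXiv:1507.08387.

\bibitem{Liedtke} C.~Liedtke. Supersingular K3 surfaces are unirational. \emph{Invent. Math.} 200 (2015), 979--1014. Correction, 223 (2021), 1407--1409.

\bibitem{Markman} E.~Markman. Lagrangian fibrations of holomorphic-symplectic varieties of $K3^{[n]}$-type. In \emph{Algebraic and complex geometry}, 241--283. Springer, 2014.

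\bibitem{MM} T.~Matsusaka and D.~Mumford. Two fundamental theorems on deformations of polarized varieties. \emph{Amer. J. Math.} 86 (1964), 668--684.

\bibitem{MB} L.~Moret-Bailly. Familles de courbes et de vari\'et\'es ab\'eliennes sur $\P^1$. \emph{Ast\'erisque} 86 (1981), 109--140.

\bibitem{MFK} D.~Mumford, J.~Fogarty, and F.~Kirwan. \emph{Geometric invariant theory}, 3rd ed. Springer, 1994.

\bibitem{Ogus} A.~Ogus. A crystalline Torelli theorem for supersingular K3 surfaces. In \emph{Arithmetic and geometry, Vol.~II}, 361--394. Birkh\"auser, 1983.

\bibitem{RS} A.~N. Rudakov and I.~R. Shafarevich. Inseparable morphisms of algebraic surfaces. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 40 (1976), 1269--1307.

\bibitem{Yu} X.~Yu. Elliptic fibrations on K3 surfaces and Salem numbers of maximal degree. \emph{J. Math. Soc. Japan} 70 (2018), 1151--1163. arXiv:1605.09260.

\bibitem{Zou} H.~Zou. Rational multisections and unirationality of supersingular K3 surfaces. arXiv:2611.26115.

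\end{thebibliography}
\end{document}
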